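\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb,url}

\newcommand{\alg}{\operatorname{alg}}
\newcommand{\Cp}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
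\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\begin{document}

\title{Eigenspaces of overconvergent substitution maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\phi$ be an overconvergent substitution map of degree $d$ on the Robba ring $\calR$. We find all the possible shapes of the eigenspaces $(\Frac \calR)^{\phi=\mu}$, and show that each shape occurs for a dense set of substitutions. We also extend Berger's computation of these eigenspaces from power series to rational functions, and to substitutions with fewer than $d$ poles in the open unit disk. This bound on the number of poles is optimal for every $d$.
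\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and notation}

Fix a prime $p$, a perfect field $k$ of characteristic $p$, and a finite totally ramified extension $K$ of $W(k)[1/p]$. We write $\OO_K$ for its ring of integers and $\pi$ for a uniformizer, and we normalize the valuation by $\val(\pi)=1$. The Robba ring $\calR$ consists of the Laurent series over $K$ that converge on some annulus $r \leq |X| <1$. It contains the field $\calE^\dagger$ of series with bounded coefficients, and the ring $\calE^+ = \OO_K\dcroc{X}[1/\pi]$.

An \emph{overconvergent substitution} of degree $d \geq 2$ is a series $s \in \calR$ with coefficients in $\OO_K$ whose reduction $\overline{s}$ has $X$-adic valuation $d$. It acts on $\Frac \calR$ by $\phi(f) = f \circ s$. It is a Frobenius lift if $\overline{s}=X^d$ and $d$ is a power of $p$. We study the spaces $(\Frac \calR)^{\phi=\mu}$ for $\mu \in K$.

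Berger computed these spaces when $s$ is of finite height, which means that $s \in X \cdot \OO_K\dcroc{X}$ (theorem A of \cite{B20}, which extends results of Kedlaya and Colmez). If $s'(0)=0$, the only eigenvectors are the constants. If $s'(0) \neq 0$, the nonzero eigenspaces are the lines $K \cdot \log_s^n$ for $n \in \ZZ$, with eigenvalues $s'(0)^n$, where $\log_s$ is Lubin's logarithm. Berger conjectured that $(\Frac \calR)^{\phi=1}=K$ for every overconvergent $s$.

Wei \cite{W26} recently disproved this conjecture. He constructs a Frobenius lift with nonconstant invariants from the Gross--Hopkins period map, and gives an algebraic example for $p=3$. He also proves that $\cup_{n \geq 1} (\Frac \calR)^{\phi^n=1}$ is either $K$ or a rational function field, and that it is $K$ if $s \in K(X)$. These theorems control the eigenvalues $\mu$ that are roots of unity. We treat all $\mu$, and we determine exactly which answers are possible.

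Say that an element of $\Frac \calR$ is \emph{$\phi$-finite} if it lies in a finite dimensional $\phi$-stable $K$-vector space. Let $\calL$ be the field generated by the $\phi$-finite elements. It contains every eigenspace. Our first result is theorem \ref{structure}.

\begin{theoA}
If $s$ is overconvergent, then either $\calL=K$, or $\calL=K(\ell)$ with $\ell \notin K$ and $\phi(\ell)=\gamma(\ell)$ for some $\gamma \in \PGL_2(K)$. Exactly one of the following holds.
\begin{enumerate}
\item $(\Frac \calR)^{\phi=1}=K$, and the other eigenspaces are zero.
\item There is an $\alpha \in K^\times$, not a root of unity, and a choice of $\ell$, such that $(\Frac \calR)^{\phi=\alpha^n} = K \cdot \ell^n$ for $n \in \ZZ$. The other eigenspaces are zero.
\item $(\Frac \calR)^{\phi=1}$ is a rational function field, and there is an $n \geq 1$ such that $(\Frac \calR)^{\phi=\mu}$ has dimension $1$ over this field if $\mu^n=1$. The other eigenspaces are zero.
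\end{enumerate}
\end{theoA}

We say that $s$ is \emph{of constant type} if $\calL=K$, and \emph{of type $\gamma$} otherwise. The element $\gamma$ is well defined up to conjugation. The next result (theorem \ref{dense}) shows that there is no further constraint, even if $s$ is prescribed modulo a large power of $\pi$.

\begin{theoB}
Let $s_0$ be an overconvergent substitution and take $n \geq 1$. For every $\gamma \in \PGL_2(K)$, there is an overconvergent $s \equiv s_0 \bmod \pi^n$ of type $\gamma$. There is also one of constant type.
\end{theoB}

In particular, counterexamples to Berger's conjecture are $\pi$-adically dense, over every $K$ and in every degree, whether or not $p$ divides it. Every $\mu \in K^\times$ generates the group of eigenvalues of some Frobenius lift.

By theorem B, no congruence condition determines the type of $s$. We do not have a criterion that decides the type of an arbitrary $s$, but analytic continuation into the disk gives a sharp sufficient condition. If $s \in \Frac \calE^+$ has no pole in the open unit disk, then it is of finite height after a translation (remark 4.1 of \cite{B20}), and Berger's theorem applies. The following (theorems \ref{fewpoles}, \ref{rational} and \ref{dpoles}) says how many poles can be allowed. Poles are counted with multiplicity.

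\begin{theoC}
Let $s \in \Frac \calE^+$ be an overconvergent substitution of degree $d$, with $N \geq 1$ poles in the open unit disk. If $N<d$, or if $s \in K(X)$, then $s$ is of constant type. In particular,
\[ (\Frac \calR)^{\phi=1}=K \quad\text{and}\quad (\Frac \calR)^{\phi=\mu}=\{0\} \text{ for all } \mu \neq 1. \]
On the other hand, for every $d \geq 2$ and every $\mu \in K^\times$, there is an overconvergent substitution $s \in \Frac \calE^+$ of degree $d$ with $N=d$ such that $(\Frac \calR)^{\phi=\mu} \not\subset K$. If $d$ is a power of $p$, we can take $s$ to be a Frobenius lift.
\end{theoC}

Background on meromorphic functions and substitutions is in \S\ref{secmero} and \S\ref{secsub}. In \S\ref{secper} we recall Wei's theorem on periodic vectors, with a proof, and theorem A is proved in \S\ref{secstruct}. The first half of theorem C occupies \S\ref{secfew} and \S\ref{secrat}. A gluing construction gives theorem B in \S\ref{secglue}, and the second half of theorem C in \S\ref{secsharp}.

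\section{Meromorphic functions}
\label{secmero}

For an interval $I \subset [0;1[$, let $\calR^I$ be the ring of Laurent series over $K$ that converge for $|X| \in I$, with its Gauss norms $|\cdot|_t$ for $t \in I$. Put $\calM=\Frac \calR$. We use the following facts, for which see \cite{L62} and \S 1 of \cite{B20}.

A $K$-rational divisor on $r \leq |X|<1$ that is finite on closed subannuli is principal. Hence $\Frac \calR^{[r;1[}$ is the field of all meromorphic functions over $K$ on this annulus, and its elements can be glued from closed subannuli. A nonzero $h \in \calR$ lies in $\calE^\dagger$ if and only if it has no zeroes near $|X|=1$, if and only if $|h|_t$ is bounded as $t \to 1$. The field $K$ is algebraically closed in $\calM$. If $K'/K$ is finite, then $K' \otimes_K \calM$ is the field $\calM$ attached to $K'$. Note also that the kernel of $\dd/\dd X$ on $\calM$ is $K$, as one sees on a subannulus without poles.

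\begin{lemm}
\label{conic}
If $F \subset \Frac \calR^{[r;1[}$ is a function field of genus $0$ over $K$, then $F$ is a rational function field.
\end{lemm}

\begin{proof}
Let $z$ be a root of $X^n-\pi$, with $n$ odd and large. The restriction of $\ord_z$ to $F$ is a place whose residue field lies in $K(z)$, so its degree is odd. Since a canonical divisor has degree $-2$, there is a divisor of degree $1$.
\end{proof}

We use Berkovich curves over an algebraically closed and spherically complete extension $\Cp$ of $K$ with $|\Cp^\times|=\mathbf{R}_{>0}$. Let $D \subset \PP^1$ be the open unit disk, and let $A(I)$ be the annulus $|X| \in I$. The nonclassical points of $\PP^1$ form a complete metric tree $\HH$. Let $\eta_t \in \HH$ be the point given by $|\cdot|_t$. The boundary of $D$ is $\{\eta_1\}$, and the \emph{skeleton} of $A(I)$ is $\{\eta_t\}_{t \in I}$. The intersection of two connected open subsets of $\PP^1$ is connected. If $U$ is connected and open, $\calM(U)$ denotes its field of meromorphic functions over $\Cp$.

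Let $u$ be a nonconstant morphism of connected smooth curves. It is open, and has the following standard properties (see \S 6.3 of \cite{B93}, chapter 9 of \cite{BR}, \S 4 of \cite{ABBR} and \S 3 of \cite{CTT}).
\begin{itemize}
\item Every point $x$ has a multiplicity $\deg_x u \geq 1$, and arbitrarily small connected open neighborhoods $W'$ such that $u : W' \to u(W')$ is finite of degree $\deg_x u$. In particular, $\deg_{x'} u \leq \deg_x u$ for $x'$ near $x$.
\item Multiplicities multiply under composition. If $u$ is finite, their sum over a fiber is $\deg u$.
\item If $u$ is finite, the preimage of a compact segment of nonclassical points is a finite graph. After subdivision, each open edge maps homeomorphically onto an edge. The multiplicity is constant on it, and is the factor by which $u$ dilates lengths. The multiplicities of the edges at a vertex $x$ that lie above a given edge at $u(x)$ add up to $\deg_x u$.
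\end{itemize}
In particular, paths lift through finite maps, and a lift is never longer than the path. Here and below, paths are locally finite concatenations of segments of nonclassical points.

\begin{lemm}
\label{descent}
Let $W_1' \subset W'$ and $W_1 \subset W$ be connected open subsets of $D$. Let $u : W' \to W$ be finite of degree $e$, and assume that it induces a finite map $W_1' \to W_1$ of degree $m$. Take $g \in \calM(W_1)$ such that $g \circ u$ extends meromorphically to $W'$. If $e<2m$, or if $e$ is prime and $m \geq 2$, then $g$ extends meromorphically to $W$.
\end{lemm}

\begin{proof}
Using $u$, view all the fields inside $\calM(W_1')$. Each element of $\calM(W')$ is a root of its characteristic polynomial, which has degree $e$ over $\calM(W)$. The coordinate $X$ separates the points of a fiber, so it has degree exactly $e$. Hence $[\calM(W'):\calM(W)]=e$. Likewise $X$ has degree $m$ over $\calM(W_1)$.

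The field $F=\calM(W)(g)$ lies in both $\calM(W')$ and $\calM(W_1)$, so that $[\calM(W'):F] \geq m$. Thus $[F:\calM(W)]$ is a divisor of $e$ that is at most $e/m$, and it equals $1$.
\end{proof}

\section{Overconvergent substitution maps}
\label{secsub}

Let $s$ be an overconvergent substitution of degree $d$. Call $r \in {]0;1[}$ \emph{admissible} if $s=cX^d(1+g)$ with $c \in \OO_K^\times$, $g \in \calR^{[r;1[}$ and $|g|_t<1$ for all $r \leq t<1$. Every $r$ close to $1$ is admissible (\S 2 of \cite{B20}).

If $I \subset [r;1[$ is closed, then $1,X,\hdots,X^{d-1}$ is a basis of $\calR^I$ over $\phi(\calR^{I^d})$. Indeed, the operator $X^{i+dn} \mapsto X^i (s/c)^n$, for $0 \leq i<d$ and $n \in \ZZ$, is at distance $<1$ from the identity of $\calR^I$ (compare with lemma 2.2 of \cite{W26}). Hence $s : A(I) \to A(I^d)$ is finite of degree $d$, and the only preimage of $\eta_{t^d}$ is $\eta_t$.

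Let $\calF$ be the ring of $\phi$-finite elements of $\calM$, so that $\calL=\Frac \calF$. Neither changes if we replace $\phi$ by an iterate, and both commute with finite extensions of $K$.

\begin{lemm}
\label{uniform}
If $r$ is admissible, then $\calL \subset \Frac \calR^{[r^d;1[}$.
\end{lemm}

\begin{proof}
Let $V \subset \calM$ be finite dimensional and $\phi$-stable, and assume that $V \subset \Frac \calR^{[t;1[}$ with $t \geq r$. If $f \in V$, write $\phi(f)=\sum_{i<d} \phi(f_i) X^i$ with $f_i \in \Frac \calR^{[t^d;1[}$. This expansion is unique near $|X|=1$, so $f=f_0$. Hence $V \subset \Frac \calR^{[t^d;1[}$, and we iterate.
\end{proof}

This is the trace argument used for eigenvectors in \cite{B20} and \cite{W26}.

A \emph{projective eigenvector} is an $f \in \calM \setminus K$ such that $\phi(f)=\gamma(f)$ for some $\gamma \in \PGL_2(K)$. Over a finite extension $K'$ of $K$, some M\"obius transform $g$ of $f$ satisfies either $\phi(g)=\mu g$ or $\phi(g)=g+1$. Hence $f \in (K' \otimes_K \calL) \cap \calM = \calL$.

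\begin{lemm}
\label{growth}
If $f$ is a projective eigenvector, then $\deg_{\eta_t} f \to +\infty$ as $t \to 1$. In addition, $f \notin \calE^\dagger$.
\end{lemm}

\begin{proof}
The equation $f \circ s=\gamma \circ f$ gives $\deg_{\eta_t} f = d \cdot \deg_{\eta_{t^d}} f$ for $t$ close to $1$, whence the first claim. Suppose that $f=\sum a_n X^n \in \calE^\dagger$. Near $|X|=1$, the series $f-a_0$ has no zeroes, so it has a dominant monomial $a_nX^n$, with $n \neq 0$. Then $\deg_{\eta_t} f=|n|$ for $t$ close to $1$, a contradiction.
\end{proof}

\section{Periodic vectors}
\label{secper}

Let $\calP=\cup_{n \geq 1} \calM^{\phi^n=1}$. It is a field contained in $\calF$. Fix an admissible $r$.

\begin{lemm}
\label{onto}
If $f \in \calP \setminus K$, then $f(A(]t;1[))=\PP^1$ for all $r \leq t<1$.
\end{lemm}

\begin{proof}
This image is open. If $\phi^n(f)=f$ and $t<t'<1$, it is also the image of the compact annulus $A([t';(t')^{1/d^n}])$, so it is closed.
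\end{proof}

The next result is contained in theorem B of \cite{W26}. We include a proof for completeness. Its first step is a dimension count in the style of Siegel, and the other two follow Wei.

\begin{prop}[Wei]
\label{wei}
Either $\calP=K$, or $\calP$ is a rational function field in one variable.
\end{prop}

\begin{proof}
Assume that $\calP \neq K$. After replacing $\phi$ by an iterate, $F=\calM^{\phi=1}$ contains a nonconstant $f$. Fix $t=|\pi|^w \in {]r;1[}$ and let $\Delta=A([t^d;t[)$.

We first show that $F/K(f)$ is finite. For $h \in F^\times$, let $V(v)$ be the valuation of $h$ at radius $|\pi|^v$. We have $V(dv)=V(v)$, so the step function $V(v)-vV'(v)$ is also invariant under $v \mapsto dv$. Its jump at $v$ is $v \sum_{\val z=v} \ord_z h$. Therefore
\[ \sum_{z \in \Delta} \ord_z(h) \cdot \val(z)=0. \]
Let $\nu(h) \geq 0$ be minus the contribution of the poles to this sum. Take $g \in F$, and an algebraic point $z \in \Delta$, of degree $\delta$ over $K$, that is not a pole of $f$ or $g$. Suppose that the $f^ig^j$ with $0 \leq i \leq a$ and $0 \leq j \leq b$ are linearly independent over $K$. A nonzero combination of them vanishes at $z$ and its conjugates to an order $m$ with $m\delta \geq (a+1)(b+1)-\delta$. Hence
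\[ w \cdot ((a+1)(b+1)-\delta) \leq a \nu(f)+b\nu(g). \]
This fails for large $a$ if $b+1>\nu(f)/w$. So $g$ is algebraic over $K(f)$, of degree bounded independently of $g$, and $F/K(f)$ is finite.

Next, let $\omega$ be a regular differential of the function field $F$. Then $\omega=a(X)\,\dd X$ with $a \in \calR$, and $s^*\omega=\omega$. Since $s^*$ multiplies the coefficient of $\dd X/X$ by $d$, this coefficient vanishes, and $\omega=\dd h$ with $h \in \calR$. We have $\phi(h)=h+c$ with $c \in K$, so that $|h|_{\tau} \leq \max(|h|_{\tau^d},|c|)$ for $\tau$ close to $1$. Thus $h \in \calE^\dagger$, and $h \in K$ by lemma \ref{growth}. Hence $F$ has genus $0$, and by lemma \ref{conic} we can assume that $F=K(f)$.

Likewise $\calM^{\phi^n=1}=K(f_n)$. This is a cyclic extension of $F$, of degree $m_n$ say. The M\"obius transformation by which $\phi$ acts on $f_n$ has a fixed point $c$, at which the extension is totally ramified. By lemma \ref{onto}, $f_n(z)=c$ for some $z$ close to the boundary. After applying an iterate of $s$, we can take $z \in \Delta$. Then $m_n \leq \deg_z f$. The multiplicities of $f$ on $\Delta$ are bounded, so the $m_n$ are bounded and $\calP=K(f_n)$ for some $n$.
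\end{proof}

\section{The space $(\Frac \calR)^{\phi=\mu}$}
\label{secstruct}

We use two remarks. First, if $\phi(g)=\mu g$ with $g \neq 0$, then $s^*$ fixes the form $\dd g/g$, and if $\phi(g)=g+1$, then it fixes $\dd g$. The quotient of two nonzero fixed forms lies in $\calM^{\phi=1}$. Second, if $\phi$ has a nontrivial Jordan block, say $\phi(g_0)=\mu g_0$ and $\phi(g_1)=\mu(g_1+g_0)$, then $g=g_1/g_0$ satisfies $\phi(g)=g+1$.

\begin{prop}
\label{percase}
If $\calP \neq K$, then $\calL=\calP$.
\end{prop}

\begin{proof}
By proposition \ref{wei}, $\calP=K(\ell)$, and after replacing $\phi$ by an iterate we have $\phi(\ell)=\ell$. Let $V \subset \calM$ be finite dimensional and $\phi$-stable, and enlarge $K$ so that it contains the eigenvalues of $\phi$ on $V$. We show that $V \subset \calP$.

Let $\omega$ be a nonzero rational differential on $\PP^1$, and take $a \in \PP^1(\Cp)$. By lemma \ref{onto}, there are points $z$ arbitrarily close to the boundary with $\ell(z)=a$. If $e=\deg_z \ell$, then
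\[ 1+\ord_z \ell^*\omega = e \cdot (1+\ord_a \omega) \quad\text{and}\quad \res_z \ell^*\omega=e \cdot \res_a \omega. \]

If $g \in V$ is a nonconstant eigenvector, then $\dd g/g=\ell^*\omega$ for some $\omega$. The formulas show that the poles of $\omega$ are simple, with rational residues. Hence $n\omega=\dd U/U$ for some $n \geq 1$ and some rational function $U$, so that $g^n/U(\ell)$ is constant. The eigenvalue of $g$ is therefore a root of unity, and $g \in \calP$.

If $\phi(g)=g+1$, then $\dd g=\ell^*\omega$ and $\omega$ has no residues. So $\omega=\dd U$ and $g-U(\ell)$ is constant, which is absurd. Hence $\phi$ is diagonalizable on $V$.
\end{proof}

\begin{prop}
\label{nonper}
If $\calP=K$, then $K^{\alg} \otimes_K \calF$ is one of the following rings:
\begin{enumerate}
\item $K^{\alg}$;
\item $K^{\alg}[\ell,1/\ell]$, and the eigenvectors of $\phi$ are the monomials in $\ell$;
\item $K^{\alg}[\ell]$, where $\ell$ is any solution of $\phi(\ell)=\ell+1$.
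\end{enumerate}
\end{prop}

\begin{proof}
We work in $K^{\alg} \otimes_K \calM$. The space of forms fixed by $s^*$ has dimension at most $1$ over $K^{\alg}$. The map $g \mapsto \dd g/g$ embeds the group $G$ of eigenvectors modulo scalars into this space.

Assume that there is a nonconstant eigenvector $g$. By lemma \ref{growth}, it has zeroes or poles arbitrarily close to the boundary. Near the boundary $s'$ has no zeroes, so $\ord_z g=\ord_{s(z)} g$. Taking iterated preimages, we find an integer $m \neq 0$ that is the residue of $\dd g/g$ at points arbitrarily close to the boundary. The image of $G$ is therefore contained in $\frac{1}{m}\ZZ \cdot \dd g/g$, and $G$ is infinite cyclic. In addition, no nonzero fixed form is exact, so $\phi$ has no nontrivial Jordan block. This is case (2).

If $G$ is trivial, then $\phi-1$ is locally nilpotent on $K^{\alg} \otimes_K \calF$, with kernel $K^{\alg}$. Either we are in case (1), or there is an $\ell$ with $\phi(\ell)=\ell+1$. In the latter case $\ker (\phi-1)^n$ has dimension at most $n$, so it is spanned by $1,\ell,\hdots,\ell^{n-1}$.
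\end{proof}

\begin{theo}
\label{structure}
Theorem A holds. Case (3) occurs when $\gamma$ has finite order $n$, case (2) when $\gamma$ has infinite order and is diagonalizable over $K$, and case (1) otherwise.
\end{theo}

\begin{proof}
By propositions \ref{wei}, \ref{percase} and \ref{nonper}, $\calL$ is either $K$ or a function field of genus $0$. In the second case $\calL=K(\ell)$ by lemmas \ref{conic} and \ref{uniform}. The map $\phi$ is injective, hence bijective on $\calF$. It is thus an automorphism of $\calL$, and $\phi(\ell)=\gamma(\ell)$.

We have $\calM^{\phi=\mu}=\calL^{\phi=\mu}$. If $\gamma$ has order $n$, then $\calL/\calL^{\phi=1}$ is cyclic of degree $n$, and (3) follows from L\"uroth's theorem and Hilbert's theorem 90. If $\gamma$ has infinite order and is diagonalizable over $K$, we can choose $\ell$ with $\phi(\ell)=\alpha\ell$, and we get (2). If $\gamma \neq 1$ is unipotent, the only eigenvectors are the constants. In the remaining case, the eigenvalues over $K^{\alg}$ are the powers of an $\alpha$ that is conjugate to $1/\alpha$ over $K$ and is not a root of unity. Then $\alpha^j \in K$ only for $j=0$.
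\end{proof}

\section{Substitutions with few poles}
\label{secfew}

By theorem \ref{structure}, $s$ is of constant type if and only if it has no projective eigenvector. We rule out projective eigenvectors by continuing them into $D$, and then applying the following lemma.

\begin{lemm}
\label{exit}
Assume that $s$ extends meromorphically to a connected open set $U \subset D$ containing some $A(]r;1[)$, and that $s(U) \not\subset D$. Then no projective eigenvector extends meromorphically to a connected open set containing $D \cap \HH$.
\end{lemm}

\begin{proof}
Since $s(U)$ is connected, there is an $x \in U \cap \HH$ with $s(x)=\eta_1$. After moving $x$ towards $\eta_1$, we have $s(]\eta_1;x[) \subset D \cap \HH$. If $f$ extends as stated, the identity $f \circ s=\gamma \circ f$ propagates along $]\eta_1;x[$. As $x' \to x$ on this segment, $s(x')$ is eventually of the form $\eta_t$ with $t \to 1$. Then $\deg_x f \geq \deg_{x'} f \geq \deg_{\eta_t} f$, contrary to lemma \ref{growth}.
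\end{proof}

For this section and the next, fix an admissible $\rho$ and put
\[ A=A(]\rho;1[), \qquad A'=A(]\rho^{1/d};1[), \qquad c_0=(1-1/d)\log(1/\rho). \]
A \emph{path from the boundary} is one that starts by following the $\eta_t$ with $t$ decreasing from $1$. If such a path leaves $A$, then it first runs through the whole skeleton of $A$. Suppose that $s : A' \to A$ has been extended to a finite map. Then $A'$ is open and closed in the preimage of $A$, so a lift from the boundary stays in $A'$ as long as the path stays in $A$. The skeleton of $A'$ is $d$ times shorter than that of $A$. We get:
\begin{equation}
\label{short}\tag{$*$}
\parbox{0.85\textwidth}{if a path from the boundary leaves $A$, then each of its lifts from the boundary is shorter than it by at least $c_0$.}
\end{equation}

If $s \in \Frac \calE^+$ has $N$ poles in $D$, then $s=a/b$, where $b$ is a distinguished polynomial of degree $N$ and $a \in \OO_K\dcroc{X}$ is prime to $b$, of Weierstrass degree $d+N$. Weierstrass preparation for $a(X)-y \cdot b(X)$ over $\OO_K\dcroc{y}$ shows that $s : D \cap s^{-1}(D) \to D$ is finite of degree $d+N$.

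\begin{theo}
\label{fewpoles}
If $s \in \Frac \calE^+$ has $N$ poles in $D$ and $1 \leq N<d$, then $\calL=K$.
\end{theo}

\begin{proof}
Let $f$ be a projective eigenvector. It is meromorphic on $A$ by lemma \ref{uniform}. Let $\Omega$ be the union of the connected open subsets of $D$ that contain $A$ and to which $f$ extends meromorphically. Two such sets have a connected intersection, so $f \in \calM(\Omega)$. By lemma \ref{exit}, the set $B=(D \cap \HH) \setminus \Omega$ is not empty.

Let $h(x)$ be the distance from $x$ to $\eta_1$, and let $h_0=\inf_B h$. Choose $y \in B$ with $h(y)<h_0+c_0$. After moving $y$ towards $\eta_1$, we have $]\eta_1;y[ \, \subset \Omega$. Let $E$ be the set of those $x \in D$ such that $s$ maps $]\eta_1;x]$ homeomorphically onto $]\eta_1;y]$. If $x \in E$, then $h(x) \leq h(y)-c_0<h_0$ by \eqref{short}, so that $]\eta_1;x] \subset \Omega$. The identity $f \circ s=\gamma \circ f$ therefore propagates along $]\eta_1;x[$.

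For $x \in E$, let $m(x)$ be the multiplicity of $s$ on the last edge of $]\eta_1;x]$. We claim that
\[ \sum_{x \in E} m(x) \geq d. \]
The segments $]\eta_1;x]$ form a finite tree above $]\eta_1;y]$. Every partial lift from the boundary can be completed, so it lies in this tree. At a vertex $x' \notin E$ of the tree, exactly one edge arrives, and its multiplicity is at most $\deg_{x'} s$. The multiplicities of the edges that leave $x'$ add up to $\deg_{x'} s$. So the total multiplicity of the tree above an edge of $]\eta_1;y]$ does not decrease as we move towards $y$. It equals $d$ near $\eta_1$, which proves the claim.

On the other hand, $\sum_{x \in E} \deg_x s \leq d+N<2d$. Hence there is an $x \in E$ with $\deg_x s<2m(x)$. Choose a connected open neighborhood $W' \subset \Omega$ of $x$ such that $s : W' \to W$ is finite of degree $\deg_x s$, with $W \subset D$. Take a point of $W'$ on the last open edge of $]\eta_1;x]$. It has a connected open neighborhood $W_1' \subset W'$ such that $s : W_1' \to W_1$ is finite of degree $m(x)$, with $W_1 \subset \Omega$.

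On $W_1'$ we have $f \circ s=\gamma \circ f$, and the right side is meromorphic on $W'$. By lemma \ref{descent}, $f|_{W_1}$ extends to $W$. Since $W \cap \Omega$ is connected, $f$ extends to $\Omega \cup W$. This contradicts $y \notin \Omega$.
\end{proof}

The other case of lemma \ref{descent} gives a dense set of substitutions of constant type.

\begin{prop}
\label{densetriv}
Let $s_0$ be an overconvergent substitution of degree $d$, and take $n \geq 1$. If $m$ is large and $d+m$ is prime, then $s=s_0+\pi^n/X^m$ is of constant type.
\end{prop}

\begin{proof}
Put $r_1=|\pi|^{n/(d+m)}$ and $r_2=|\pi|^{n/m}$. If $m$ is large, then $r_1^d<r_2$, and some radius $<r_2$ is admissible for $s_0$. The Newton polygon shows that $s$ induces a finite map of degree $d+m$ from $U=A(]r_2;1[)$ to $D$, and that $|s|_{r_2}=1$.

Every $r>r_1$ is admissible for $s$. By lemma \ref{uniform}, a projective eigenvector $f$ is meromorphic on $A(]r_1^d;1[)$, which contains $U$. So $f \circ s=\gamma \circ f$ extends to $U$. By lemma \ref{descent}, $f$ extends to $D$, and this contradicts lemma \ref{exit}.
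\end{proof}

\section{Rational substitutions}
\label{secrat}

When there are many poles, the continuation of $f$ can be multivalued. If $s$ is rational, we can follow it on its Riemann surface.

\begin{theo}
\label{rational}
If $s \in K(X)$ has a pole in $D$, then $\calL=K$.
\end{theo}

\begin{rema}
The equality $\calP=K$ for rational $s$ is theorem C(1) of \cite{W26}. What is new here is the case where $\gamma$ has infinite order, although the proof is the same for all $\gamma$.
\end{rema}

Assume that $f$ is a projective eigenvector. Let $W \subset \PP^1$ be connected and open, and let $P \in \calM(W)[T]$ be monic and irreducible. The normalization $W_P$ of $W$ in $\calM(W)[T]/P$ is a smooth curve, with a finite map $\pr : W_P \to W$ and a meromorphic function $T$. The local rings $\OO_x$ of $\PP^1$ are henselian (\S 2.1 of \cite{B93}), so the points of $W_P$ above $x$ correspond to the irreducible factors of $P$ over $\Frac \OO_x$.

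Glue all the $W_P$ by identifying points that have the same $x$ and the same factor. We get a smooth curve $\calS$. It is Hausdorff, because two distinct factors are coprime on a neighborhood of $x$. If $a$ and $b$ are meromorphic functions on a smooth curve and $a$ is nowhere constant, the local minimal polynomials of $b$ give a unique morphism to $\calS$ that pulls $(\pr,T)$ back to $(a,b)$. In particular, there is a morphism $\sigma : \calS \to \calS$ with
\[ \pr \circ\, \sigma=s \circ \pr \quad\text{and}\quad T \circ \sigma=\gamma \circ T. \]
It is finite, since $\sigma^{-1}(W_P)$ is the normalization of $s^{-1}(W) \times_W W_P$.

The pair $(X,f)$ embeds $A(]\rho^d;1[)$ as an open subset of $\calS$, and we identify the annulus with its image. Let $S$ be the connected component that contains it. We have $\sigma=s$ on $A'$, so $\sigma$ induces a finite map $S \to S$.

By lemma \ref{growth}, the points $\eta_t$ have no limit in $S$ as $t \to 1$. A point of the closure of $A$ above $\eta_1$ would be such a limit. Hence the boundary of $A$ in $S$ is the single point $\zeta=\eta_\rho$. We measure a path in $S$ by the length of its image under $\pr$. Since $s$ does not shorten paths, neither does $\sigma$, and \eqref{short} holds for $\sigma$.

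\begin{lemm}
\label{degd}
We have $\sigma^{-1}(A)=A'$ in $S$. In particular, $\sigma : S \to S$ has degree $d$.
\end{lemm}

\begin{proof}
Otherwise, $\sigma^{-1}(A) \setminus A' \to A$ is finite and surjective, so a ray $\{\eta_t\}_{t_0 \leq t<1}$ has a lift that avoids $A'$. Let $c$ be a path from the boundary that goes to the origin of this lift and then follows it. The length of $c$ is finite. Lift $c$ repeatedly from the boundary. By \eqref{short}, we reach a path $c_n$ contained in $A$, of finite length, with $\sigma^n \circ c_n=c$.

Since $\HH$ is complete, the end of $c_n$ converges to a point of $A \cup \{\zeta,\eta_1\}$. If the limit is $\eta_1$, then $c$ ends in $A'$, which is false. So $c_n$ converges in $S$. Then so does $\sigma^{n+1} \circ c_n$, which ends with the ray $\{\eta_t\}$. This is impossible.
\end{proof}

\begin{lemm}
\label{cover}
If $d^n>\deg_\zeta f$, then $\sigma^n(A)=S$.
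\end{lemm}

\begin{proof}
Let $e=\deg_\zeta \sigma^n$. Since $T \circ \sigma^n=\gamma^n \circ T$, we have $e \leq \deg_\zeta f<d^n$. For $y \in S$, let $\nu(y)$ be the number of preimages of $y$ under $\sigma^n$ in $S \setminus A$, with multiplicities.

As $\zeta$ is the only boundary point of $A$, the function $\nu$ is locally constant away from $y_0=\sigma^n(\zeta)$. Near $y_0$ we have $\nu_0 \leq \nu \leq \nu_0+e$, where $\nu_0=\nu(y_0)-e$. Every component of $S \setminus \{y_0\}$ has $y_0$ in its closure, so these bounds hold on all of $S$. By lemma \ref{degd}, $\nu=0$ on $A$, so $\nu_0=0$. Hence $\nu<d^n$ everywhere, and every point has a preimage in $A$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rational}]
Let $E=\pr^{-1}(\eta_1) \subset S$. It is finite by lemma \ref{cover}, because the rational function $s^{\circ n}$ has finite fibers. We have $\sigma(E) \subset E$, since $s(\eta_1)=\eta_1$.

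For $x \in E$, let $h(x)$ be the infimum of the lengths of the paths from the boundary to $x$. Take a path from the boundary to $\sigma(x)$, and lift it backwards from $x$. By lemma \ref{degd}, the lift is a path from the boundary, so \eqref{short} gives $h(\sigma(x)) \geq h(x)+c_0$. As $E$ is finite, it must be empty. Therefore no iterate of $s$ sends a point of $A$ to $\eta_1$.

However, $s$ has a pole in $D$, so there is an $x \in D \cap \HH$ with $s(x)=\eta_1$. Lift $]\eta_1;x]$ repeatedly from the boundary through $s : D \cap s^{-1}(D) \to D$. By \eqref{short}, we find an iterated preimage of $x$ in $A$, a contradiction.
\end{proof}

\section{Construction of eigenvectors}
\label{secglue}

We start from a function $R$ that nearly satisfies $R \circ s_0=\gamma \circ R$ on one circle. It satisfies the exact equation for a series $s_1$ close to $s_0$, but $s_1$ is only defined on that circle. We then conjugate $s_1$ to an overconvergent substitution. Approximations like the first step are familiar in nonarchimedean dynamics (see \cite{RL} and \cite{NP}). The second step is similar in spirit to the straightening theorem of \cite{DH}, and we begin with it.

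\begin{prop}
\label{straight}
Let $r$ be admissible for $s_0$, with $s_0'$ invertible in $\calR^{[r;r]}$, and take $0<\eps<1$. If $s_1 \in \calR^{[r;r]}$ is close enough to $s_0$, then there exist
\begin{enumerate}
\item $u=X+v$ with $v \in X^2 \cdot \calR^{[0;r]}$ and $|v|_r<r$,
\item $Y \in \calR^{[r;1[}$ with $|Y/X-1|_t \leq \eps$ for all $r \leq t<1$,
\end{enumerate}
such that $s=s_0 \circ Y$ satisfies $u \circ s=s_1 \circ u$ in $\calR^{[r;r]}$.
\end{prop}

\begin{proof}
Let $\beta=|s_0'|_r$. Choose $n \geq 2$ such that $\theta=r^{(d-1)n}<\beta$. Then choose $\delta>0$ with $\delta \leq \eps r^{n-1}$ and $r^{d-2}\delta<\beta$. Note that $\delta<r$. Assume that $e=s_1-s_0$ satisfies $|e|_r \leq \beta\delta$.

Write $y \in \calR^{[r;r]}$ as $w-v$, where $w$ involves the monomials of degree $<n$ and $v$ those of degree $\geq n$. Then $|y|_r=\max(|w|_r,|v|_r)$ and $|v|_{r^d} \leq \theta |v|_r$. Put $u=X+v$, $Y=X+w$ and $Q(y)=s_0(X+y)-s_0-s_0'y$. The equation $u \circ s_0 \circ Y=s_1 \circ u$ reads
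\[ s_0' \cdot y=e(X+v)+Q(v)-Q(w)-v(s_0(X+w)). \]
Taylor's formula and the bounds $|h^{(j)}/j!|_t \leq |h|_t/t^j$ show that, on the ball $|y|_r \leq \delta$, the four terms on the right are Lipschitz functions of $y$, with constants $\beta\delta/r$, $r^{d-2}\delta$, $r^{d-2}\delta$ and $\theta$. All of these are $<\beta$, and the right side equals $e$ at $y=0$. After division by $s_0'$, it is a contraction of the ball, so the equation has a solution.

Finally, $|w/X|_t \leq (t/r)^{n-2} \cdot \delta/r \leq \eps$ if $r \leq t<1$.
\end{proof}

The series $u$ is an automorphism of the disk $|X| \leq r$ that preserves $|X|$. We have $|s-s_0|_t \leq \eps t^d$ for $r \leq t<1$. So $s$ is an overconvergent substitution of degree $d$ for which $r$ is admissible, and $s \equiv s_0 \bmod \pi^n$ if $\eps \leq |\pi|^n$.

\begin{prop}
\label{glue}
Let $r^d$ be admissible for $s_0$, with $s_0'$ invertible in $\calR^{[r;r]}$. Take $0<\eps<1$ and $\gamma \in \PGL_2(K)$. There is a $Y$ as in proposition \ref{straight}, and an $f \in \calM \setminus K$, such that $s=s_0 \circ Y$ satisfies $f \circ s=\gamma(f)$.
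\end{prop}

\begin{proof}
Write $r=|\pi|^w$, fix $w_0 \in {]w;dw[}$, and let $\Gamma \in \GL_2(K)$ lift $\gamma$. Let $T=X^m/\pi^b$, where the integers $b$ and $m$ tend to $+\infty$ with $b/m \to w_0$. Then $|T|_{r^d} \to 0$ and $|1/T|_r \to 0$. Define $R=R_1/R_2 \in \Frac \calR^{[r^d;r]}$ by
\[ \begin{pmatrix} R_1 \\ R_2 \end{pmatrix} = \begin{pmatrix} X^2 \\ 1 \end{pmatrix} + T \cdot \Gamma^{-1} \begin{pmatrix} s_0^2 \\ 1 \end{pmatrix}. \]
(The squares are only there for lemma \ref{fiber} below.) We have $R \to X^2$ in $\calR^{[r^d;r^d]}$ and $\gamma(R) \to s_0^2$ in $\calR^{[r;r]}$.

Extracting square roots, we write $R=a_1^2$ and $\gamma(R)=a_2^2$ on these two circles, with $a_1 \to X$ and $a_2 \to s_0$. For large $m$, the series $a_1$ is an automorphism of the circle $|X|=r^d$, and its inverse also tends to $X$. Hence $s_1=a_1^{\circ -1} \circ a_2$ tends to $s_0$ in $\calR^{[r;r]}$, and $R \circ s_1=\gamma(R)$.

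For large $m$, proposition \ref{straight} gives $u$ and $s$. Let $f_0=R \circ u \in \Frac \calR^{[r^d;r]}$, which is not constant. On the circle $|X|=r$, we have
\[ f_0 \circ s=R \circ s_1 \circ u=\gamma(f_0). \]
For $j \geq 0$, define $f_j=\gamma^{-j} \circ f_0 \circ s^{\circ j}$ on $A([r^{d^{1-j}};r^{d^{-j}}])$. The identity above says that $f_j$ and $f_{j+1}$ agree on their common circle. So the $f_j$ glue to an $f \in \Frac \calR^{[r^d;1[}$. Since $f_j \circ s=\gamma(f_{j+1})$, we have $f \circ s=\gamma(f)$.
\end{proof}

In order to have $\calL=K(f)$, we choose the parameters more carefully. Assume that $r^{2d^2}>|\pi|^{1/2}$. Fix an eigenvalue $\kappa_0$ of $\Gamma^{-1}$, and note that $2\val(\kappa_0) \in \ZZ$. For a large prime $q$, take $b$ such that $2b-2\val(\kappa_0)$ is $q$ or $2q$. Among three consecutive odd integers closest to $b/w_0$, take an $m$ such that $q \nmid m(m+2d-2)$.

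\begin{lemm}
\label{fiber}
The following holds if $q$ is large enough. Let $K'/K$ be of degree $\leq 2$. Let $\lambda \neq 0$ be a linear form on $(K')^2$ such that $\lambda \circ \Gamma^{-1}=\kappa\lambda$ with $|\kappa|=|\kappa_0|$, and let $a \in \PP^1(K')$ be its kernel. Then the solutions of $f(z)=a$ in $A([r^d;r])$ are simple, and form exactly one Galois orbit over $K'$.
\end{lemm}

\begin{proof}
Since $u$ is an automorphism of the annulus over $K$, we can replace $f$ by $R$. We have
\[ \lambda(R_1,R_2)=\lambda(X^2,1)+\kappa T \cdot \lambda(s_0^2,1). \]
On the annulus, $|X^2|$ and $|s_0^2|$ lie strictly between $|\pi|^{1/2}$ and $1$, and no element of $K'$ has its norm in this range. So the same monomial of $\lambda(y,1)$ is dominant for $y=X^2$ and for $y=s_0^2$. Hence $\lambda(X^2,1)$ and $\lambda(s_0^2,1)$ are units, and the norm of the second is $|X|^j$ times that of the first, with $j=0$ or $j=2d-2$.

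For large $q$, the function $\lambda(R_1,R_2)$ thus has exactly $m+j$ zeroes, all of valuation $(b-\val \kappa_0)/(m+j)$. By the choice of $b$ and $m$, this number has order $m+j$ modulo $\frac{1}{2}\ZZ$. Each zero therefore has degree at least $m+j$ over $K'$, so the zeroes are simple and conjugate.

It remains to check that they are not common zeroes of $R_1$ and $R_2$. A common zero satisfies $\gamma(z^2)=s_0(z)^2$. This equation is not an identity, as the two sides have multiplicities $2$ and $2d$ on the skeleton. It has finitely many solutions in the annulus, and it does not depend on $q$. So its solutions have degree $<m$ if $q$ is large.
\end{proof}

\begin{theo}
\label{dense}
Theorem B holds.
\end{theo}

\begin{proof}
The constant type is given by proposition \ref{densetriv}. For the type $\gamma$, take $\eps=|\pi|^n$ and $r$ close to $1$. Construct $s$ and $f$ with parameters as in lemma \ref{fiber}. We have $f \in \calL$, and we show that $\calL=K(f)$.

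Suppose that $\gamma$ has infinite order. Then $f \notin \calP$, so $\calP=K$ by proposition \ref{percase}, and proposition \ref{nonper} applies. If $\gamma$ is unipotent, a M\"obius transform of $f$ solves $\phi(\ell)=\ell+1$, and we are done. Otherwise, let $a$ be the fixed point of $\gamma$ attached to $\kappa_0$ in lemma \ref{fiber}. Over $K^{\alg}$, some M\"obius transform of $f$ is an eigenvector that vanishes where $f=a$. It is a monomial $c\ell^j$ and it has a simple zero, so $j=\pm 1$.

Suppose now that $\gamma$ has finite order. Then $\calL=\calP=K(\ell)$. Write $\phi(\ell)=\gamma_1(\ell)$ and $f=Q(\ell)$, so that $Q \circ \gamma_1=\gamma \circ Q$. Let $c \in \PP^1(K')$ be a fixed point of $\gamma_1$, with $[K':K] \leq 2$. The point $a=Q(c)$ is fixed by $\gamma$. The eigenvalues of $\Gamma$ have the same norm, so lemma \ref{fiber} applies to $a$. Let $O$ be the resulting orbit.

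Take $c' \in Q^{-1}(a)$. By lemma \ref{onto}, $c'=\ell(z)$ for some $z \in A(]r;1[)$. Some iterate $s^{\circ j}(z)$ lies in $A([r^d;r])$, hence in $O$. The function $\ell$ is defined there by lemma \ref{uniform}, and takes the value $\gamma_1^j(c')$. For $c'=c$, this shows that $\ell=c$ at one point of $O$, hence at all of them. For a general $c'$, we then get $\gamma_1^j(c')=c$, so $c'=c$. Thus $Q^{-1}(a)=\{c\}$. Finally $Q$ is unramified at $c$, because the points of $O$ are simple solutions of $f=a$. Therefore $\deg Q=1$.
\end{proof}

\section{Substitutions with $d$ poles}
\label{secsharp}

We now show that the bound in theorem \ref{fewpoles} is optimal. We apply \S\ref{secglue} to $X^d$, and then change the coordinate by folding the annulus $|\pi|<|X|<1$ onto a disk.

\begin{theo}
\label{dpoles}
Take $d \geq 2$ and $\gamma \in \PGL_2(K)$. There is an overconvergent substitution $\tilde{s} \in \Frac \calE^+$ of degree $d$, with exactly $d$ poles in $D$, and an $\tilde{f} \in \calM \setminus K$ such that $\tilde{f} \circ \tilde{s}=\gamma(\tilde{f})$. If $d$ is a power of $p$, we can take $\tilde{s}$ to be a Frobenius lift.
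\end{theo}

\begin{proof}
Let $X'=\pi/X$, and let $\Lambda=\OO_K\dcroc{X,X'}/(XX'-\pi)$. This is the ring of Laurent series that are bounded by $1$ on $|\pi|<|X|<1$. Apply proposition \ref{glue} with $s_0=X^d$, $r<|\pi|$ and $\eps=|\pi|$. We get $s=Y^d$ with $Y \in X \cdot (1+\pi\Lambda)$, and a nonconstant $f$ with $f \circ s=\gamma(f)$. Put
\[ E=Y+\pi/Y \quad\text{and}\quad J=X+\pi^d/X. \]
In $\Lambda/\pi\Lambda=k\dcroc{X,X'}/(XX')$, we have $E=X+X'$ and $J=X$. Consider the $\OO_K$-linear map
\[ \OO_K\dcroc{Z} \times Z \cdot \OO_K\dcroc{Z} \to \Lambda, \qquad (g,G) \mapsto g(E)-G(J). \]
Modulo $\pi$, it sends $(g,G)$ to $(g-G)(X)+g(X')-g(0)$, so it is bijective modulo $\pi$. Both sides are $\pi$-adically complete and torsion free, so it is bijective. Since $\pi/J=X'/(1+\pi^{d-2}X'^2)$ belongs to $\Lambda$, there are $g$ and $G$ such that
\[ g(E)=G(J)+\pi/J. \]
Reducing modulo $\pi$, we see that $\overline{g}=\overline{G}$, and that this series is $Z$ if $d \geq 3$ and $Z/(1+Z^2)$ if $d=2$. In particular, $g$ has an inverse $g^{\circ -1} \in \OO_K\dcroc{Z}$ for composition.

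Let $\Pi=g(E)$. As a Laurent series, $\Pi$ is overconvergent with integral coefficients, and its reduction is $\overline{g}(X)$. Hence $|\Pi/X-1|_t<1$ for $t$ close to $1$, and $h \mapsto h \circ \Pi$ is an automorphism of $\calR$, by the argument of \S\ref{secsub} in degree $1$.

Let $P \in \OO_K[Z]$ be the Dickson polynomial defined by $P(Z+\pi/Z)=Z^d+\pi^d/Z^d$. We have $P \equiv Z^d \bmod \pi$ and $J \circ s=P(E)$. The series $B=P \circ g^{\circ -1} \in \OO_K\dcroc{X}$ has Weierstrass degree $d$, and $J \circ s=B \circ \Pi$. Set
\[ \tilde{s}=G(B)+\pi/B. \]
Then $\Pi \circ s=G(J \circ s)+\pi/(J \circ s)=\tilde{s} \circ \Pi$. Therefore the element $\tilde{f}$ defined by $\tilde{f} \circ \Pi=f$ satisfies $\tilde{f} \circ \tilde{s}=\gamma(\tilde{f})$.

The series $\tilde{s}$ lies in $\Frac \calE^+$, and its poles in $D$ are the $d$ zeroes of $B$. Its coefficients are integral, and its reduction is $\overline{g} \circ X^d \circ \overline{g}^{\circ -1}$, so it has degree $d$. If $d$ is a power of $p$, this reduction is $X^d$, because the coefficients of $\overline{g}$ lie in $\mathbf{F}_p$.
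\end{proof}

Taking $\gamma(y)=\mu y$ completes the proof of theorem C.

\end{document}
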